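# A short proof of Dovetta's theorem on NLS stationary states on compact metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovetta determined the masses for which the subcritical and critical NLS energy on a compact metric graph has a ground state, and constructed infinitely many bound states. We give a short self-contained proof. The sharp critical mass, endpoint included, comes from averaging two pointwise inequalities along one or two paths. The bound states, for every mass, come from maximizing a quadratic form and then minimizing a function of one real variable. We use no rearrangements, sharp or modified Gagliardo–Nirenberg inequalities, Palais–Smale sequences, or Lusternik–Schnirelmann theory.

## 1. Introduction

Let $\mathcal G$ be a connected metric graph with finitely many edges, all of finite length. Loops and multiple edges are allowed. Let $\ell$ be the length of a shortest edge. The space $H^1=H^1(\mathcal G)$ consists of the continuous real functions that are $H^1$ on each edge. It embeds compactly in $C(\mathcal G)$. For $p>2$ and $\mu>0$, put

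$$
E(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p,\qquad H^1_\mu=\{u\in H^1:\|u\|_2^2=\mu\}.
$$

A *ground state* of mass $\mu$ is a minimizer of $E$ on $H^1_\mu$. A *bound state* of mass $\mu$ is a function $u\in H^1_\mu$ such that, for some $\omega\in\mathbb R$,

$$
\int_{\mathcal G}u'v'=\int_{\mathcal G}\big(\omega+|u|^{p-2}\big)uv\qquad\text{for all }v\in H^1. \tag{1}
$$

Equivalently, $-u''=\omega u+|u|^{p-2}u$ holds classically on each edge, and the outgoing derivatives sum to zero at each vertex (the Kirchhoff condition).

Set $d=1$ if $\mathcal G$ has a terminal edge, that is, an edge with an endpoint of degree one. Otherwise set $d=2$. Define

$$
\mu_{\mathcal G}=d\,\frac{\sqrt3\,\pi}{4}.
$$

This is the critical mass of the half-line if $d=1$, and of the line if $d=2$.

**Theorem.** *Let $\mu>0$.*

- **(a)** *If $2<p<6$, there is a ground state of mass $\mu$.*
- **(b)** *If $p=6$, there is a ground state of mass $\mu$ if and only if $\mu\le\mu_{\mathcal G}$.*
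- **(c)** *For every $p>2$, there are bound states $u_k$ of mass $\mu$ with $E(u_k)\to+\infty$.*

### Previous results

Dovetta [6, Theorems 1.1 and 1.2] proved (a) and (b). He also proved (c) when $p<6$, and when $p=6$ and $\mu<\mu_{\mathcal G}$.

His proof in the critical case rests on two modified Gagliardo–Nirenberg inequalities. To obtain them, one rearranges $u$, attaches tails by a construction of Adami, Serra and Tilli [1, Lemma 4.4], and applies the sharp Gagliardo–Nirenberg inequality on the half-line or the line. The bound states then come from a Palais–Smale analysis and Lusternik–Schnirelmann theory. I know of no other proof of (b). Later work quotes it [2, 7], and the same type of modified inequality remains in use on noncompact graphs [8, 10].

Galant and Weth [9, Theorem 1.1] recently obtained solutions of every mass with $\omega\to+\infty$, for general nonlinearities and vertex conditions. This implies (c) in full. Their proof constructs least action solutions on Nehari–Pankov sets by an inf–sup principle, shows that their masses form an interval, and uses Weyl's law.

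### What is new

The statement is known. The contribution is the proof, which has two independent parts.

1. **An explicit energy bound (Lemma 1).** It replaces the rearrangements, the tail construction, and the sharp and modified Gagliardo–Nirenberg inequalities. It treats both topologies and the endpoint $\mu=\mu_{\mathcal G}$ at once. Its first step is the classical device behind Sz.-Nagy's inequality [11] and the Modica–Mortola bound. The new step is a weight that removes the boundary term at exponentially small cost.

2. **A proof of (c) by direct maximization and minimization.** As in [9], we work in a wide spectral gap and use an ODE bound for $\|u\|_\infty$. As in De Coster, Dovetta, Galant and Serra [5], a Darboux-type argument fixes the mass. The simplification is to use a dual formulation, in the spirit of Clarke and Ekeland [4]. Its constraint set is a ball that does not depend on $\omega$, so no saddle point analysis is needed.

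No result from these papers is used below. We need only calculus, weak compactness, the embedding $H^1\subset C(\mathcal G)$, and the spectral theorem for compact operators.

## 2. Ground states

**Lemma 1.** *Let $p=6$, $u\in H^1_\mu$, $M=\|u\|_\infty$ and $r=\ell/2$. Then*

$$
6E(u)\ \ge\ (\mu_{\mathcal G}-\mu)M^4-\mu_{\mathcal G}\,M^4e^{(\mu-rM^2)/\sqrt3}. \tag{2}
$$

*Proof.* Define three nonnegative functions on $\mathcal G$:

$$
D=3(u')^2+u^2(M^4-u^4),\qquad
F=\sqrt3\int_0^{u^2}\!\sqrt{M^4-z^2}\,dz,\qquad
h=\frac{M^2-u^2}{\sqrt3}.
$$

Then $\int_{\mathcal G}D=6E(u)+\mu M^4$. By the arithmetic–geometric mean inequality, and because $F\le\sqrt3M^2u^2$, we have almost everywhere

$$
|F'|=2\sqrt3\,|u'|\,|u|\sqrt{M^4-u^4}\le D,
\qquad
hF\le u^2M^2(M^2-u^2)\le D. \tag{3}
$$

Choose $x_0$ with $|u(x_0)|=M$. At $x_0$ the integral defining $F$ is the area of a quarter disc of radius $M^2$. Hence $F(x_0)=\sqrt3\pi M^4/4$.

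From $x_0$, walk a distance $r$ towards the farther end of an edge containing it. If $d=2$, also walk a distance $r$ in the opposite direction. This second path can continue through any vertex it meets without turning back, since no vertex has degree one. Every cycle has length at least $2r$, so these $d$ paths are simple and share at most their endpoints.

Parametrize one such path by arclength $x\in[0,r]$, starting at $x_0$, and set

$$
\theta(x)=\exp\Big(-\int_x^r h\Big)\in(0,1].
$$

Then $\theta'=h\theta$, $\theta(r)=1$ and $\theta(0)\le e^{(\mu-rM^2)/\sqrt3}$. Average the two inequalities in (3) with weights $1-\theta$ and $\theta$:

$$
D\ \ge\ -(1-\theta)F'+\theta hF\ =\ -\big((1-\theta)F\big)'.
$$

Integration gives $\int_0^rD\ge(1-\theta(0))F(x_0)$. Sum over the $d$ paths and use $D\ge0$ on the rest of the graph:

$$
6E(u)+\mu M^4\ \ge\ \mu_{\mathcal G}M^4\big(1-e^{(\mu-rM^2)/\sqrt3}\big).\qquad\blacksquare
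$$

### Existence in (a) and (b)

The positive constant function of mass $\mu$ has energy $-\alpha<0$. It therefore suffices to minimize $E$ on the nonempty set

$$
S=\{u\in H^1_\mu:E(u)\le-\alpha\}.
$$

Let $u\in S$ and $M=\|u\|_\infty$. Since $E(u)<0$,

$$
\|u'\|_2^2\le\|u\|_p^p\le\mu M^{p-2}. \tag{4}
$$

We claim that $M$ is bounded on $S$.

- If $p=6$ and $\mu\le\mu_{\mathcal G}$, then (2) gives $6\alpha\le\mu_{\mathcal G}M^4e^{(\mu-rM^2)/\sqrt3}$. The right side tends to $0$ as $M\to\infty$, so $M$ is bounded.
- If $p<6$, note that every edge contains a point where $u^2\le\mu/\ell$. Integrating $(u^2)'$ from that point and using (4) gives $M^2\le\mu/\ell+2\mu M^{(p-2)/2}$. Since $(p-2)/2<2$, again $M$ is bounded.

By (4), $S$ is bounded in $H^1$. A minimizing sequence thus has a subsequence that converges weakly in $H^1$ and uniformly. Its limit has mass $\mu$, and it is a ground state by weak lower semicontinuity of $\|u'\|_2$. $\blacksquare$

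### Nonexistence in (b)

This is the usual scaling argument, as in [6]. Let $p=6$ and $\mu>\mu_{\mathcal G}$. Put $I=[0,\infty)$ if $d=1$, and $I=\mathbb R$ if $d=2$. The soliton $Q(x)=\cosh(2x/\sqrt3)^{-1/2}$ satisfies

$$
3(Q')^2=Q^2-Q^6,\qquad \int_IQ^2=\mu_{\mathcal G},\qquad\int_IQ^6=\tfrac12\mu_{\mathcal G}.
$$

So its energy on $I$ is zero, and $\sqrt{\mu/\mu_{\mathcal G}}\,Q$ has mass $\mu$ and negative energy. Cutting off far away and renormalizing, we get $v\in H^1(I)$ with bounded support, mass $\mu$ and $E(v)<0$.

The functions $v_k(x)=\sqrt k\,v(kx)$ have mass $\mu$ and energy $k^2E(v)$. For large $k$ their supports fit in one edge. Place $x=0$ at a vertex of degree one if $d=1$, and at the midpoint of any edge if $d=2$. Extending by zero gives elements of $H^1_\mu$ whose energy tends to $-\infty$. Hence there is no ground state. $\blacksquare$

## 3. Bound states

Fix $p>2$ and $\mu>0$. Taking $v=u$ in (1) shows that every solution satisfies

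$$
\|u'\|_2^2=\omega\|u\|_2^2+\|u\|_p^p,
\qquad\text{and hence}\qquad
E(u)\ge\tfrac12\omega\|u\|_2^2. \tag{5}
$$

So it suffices to find solutions of mass $\mu$ with $\omega$ arbitrarily large.

**Lemma 2.** *There is $K=K(\mathcal G,p)$ such that $\|u\|_\infty^{p-2}\le K\|u\|_p^{p-2}$ for every solution $u\in H^1$ of (1) with $\omega\ge0$.*

*Proof.* We may assume $M=\|u\|_\infty>0$. By the ODE, the nonnegative function $P=(u')^2+\omega u^2+\frac2p|u|^p$ is constant on each edge. Using first an edge on which $|u|$ reaches $M$, and then (5), we get

$$
\frac{2\ell}{p}M^2(\omega+M^{p-2})
\le\int_{\mathcal G}P
=2\omega\|u\|_2^2+\Big(1+\frac2p\Big)\|u\|_p^p
\le2(\omega+M^{p-2})\|u\|_2^2 .
$$

Thus $\ell M^2\le p\|u\|_2^2$, and Hölder's inequality finishes the proof. $\blacksquare$

### Proof of (c)

Put $q=p/(p-1)$ and $s=p/(p-2)>1$. Fix any $T$ large enough that

$$
\frac1s\Big(\frac TK\Big)^s>\mu T. \tag{6}
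$$

We construct a bound state of mass $\mu$ with $\omega>T$.

**Step 1: a wide spectral gap.** Define $A:H^1\to(H^1)^*$ by $\langle Au,v\rangle=\int u'v'$. Since $H^1\subset L^2$ is compact, $L^2$ has an orthonormal basis of eigenfunctions $\phi_j$ of $A$, with eigenvalues $0\le\nu_1\le\nu_2\le\cdots\to\infty$.

The functions $\phi_j/\sqrt{1+\nu_j}$ are orthonormal in $H^1$, and point evaluations are uniformly bounded on $H^1$. Bessel's inequality therefore gives $\sum_j\phi_j(x)^2/(1+\nu_j)\le C$ for all $x$. Integrating, we find $\sum_j1/(1+\nu_j)<\infty$. Since the harmonic series diverges, the gaps $\nu_{j+1}-\nu_j$ are unbounded.

Choose an eigenvalue $b\ge2T$ such that $(b-2T,b)$ contains no eigenvalue. For $0<t\le T$, consider the resolvent

$$
R_tw=(A-b+t)^{-1}w=\sum_j\frac{\langle w,\phi_j\rangle}{\nu_j-b+t}\,\phi_j .
$$

It is a bounded symmetric operator $(H^1)^*\to H^1$ that depends smoothly on $t$ in operator norm. It is compact from $L^q$ to $L^p$, because $L^q\subset(H^1)^*$ and the embedding $H^1\subset L^p$ is compact. The series shows that

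$$
\frac{d}{dt}\langle w,R_tw\rangle=-\|R_tw\|_2^2,
\qquad
\|R_T\|_{L^2\to L^2}\le\frac1T. \tag{7}
$$

**Step 2: a solution for each $t$.** Let

$$
\sigma(t)=\max\{\langle w,R_tw\rangle:\|w\|_q\le1\}.
$$

The maximum is attained, because the ball is weakly compact and $R_t$ is compact. The function $\sigma$ is continuous, because $t\mapsto R_t$ is norm continuous. Testing with an eigenfunction for $b$ gives

$$
\sigma(t)\ge c/t \tag{8}
$$

with $c>0$ independent of $t$.

Choose a maximizer $w_t$. By homogeneity, $\|w_t\|_q=1$ and $w_t$ maximizes $\langle w,R_tw\rangle-\sigma(t)\|w\|_q^2$ over all of $L^q$. Differentiating gives $R_tw_t=\sigma(t)|w_t|^{q-2}w_t$. Define

$$
u_t=\sigma(t)^{-(s+1)/2}R_tw_t=\sigma(t)^{-1/(p-2)}|w_t|^{q-2}w_t\in H^1,
$$

where we used $(s+1)/2=(p-1)/(p-2)$. Since $(p-1)(q-1)=1$, these two expressions give

$$
(A-b+t)u_t=\sigma(t)^{-(s+1)/2}w_t=|u_t|^{p-2}u_t,
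\qquad
\|u_t\|_p^{p-2}=\frac1{\sigma(t)}.
$$

Thus $u_t$ is a nonzero solution of (1) with $\omega=b-t\ge T$.

At $t=T$, the identity $u_T=R_T(|u_T|^{p-2}u_T)$ and (7) give $T\|u_T\|_2\le\|u_T\|_\infty^{p-2}\|u_T\|_2$. By Lemma 2,

$$
T\le\|u_T\|_\infty^{p-2}\le K/\sigma(T). \tag{9}
$$

**Step 3: choosing $t$.** Consider the continuous function

$$
g(t)=\frac1s\,\sigma(t)^{-s}-\mu t,\qquad 0<t\le T.
$$

By (8) and $s>1$, it tends to $0$ as $t\downarrow0$ and is negative for small $t$. By (9) and (6), $g(T)>0$. So $g$ attains its minimum at some $\tau\in(0,T)$.

For $t$ near $\tau$ we have $0<\langle w_\tau,R_tw_\tau\rangle\le\sigma(t)$. Hence

$$
\frac1s\langle w_\tau,R_tw_\tau\rangle^{-s}-\mu t\ \ge\ g(t)\ \ge\ g(\tau),
$$

with equality throughout at $t=\tau$. The left side is differentiable in $t$, so its derivative vanishes at $\tau$. By (7), this says

$$
\mu=\sigma(\tau)^{-s-1}\|R_\tau w_\tau\|_2^2=\|u_\tau\|_2^2 .
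$$

So $u_\tau$ is a bound state of mass $\mu$ with $\omega=b-\tau>T$. By (5), $E(u_\tau)\ge\mu T/2$. Since $T$ can be arbitrarily large, (c) follows. $\blacksquare$

**Remark.** For $p=6$ and $\mu<\mu_{\mathcal G}$, inequality (2) bounds every sublevel set of $E|_{H^1_\mu}$ in $L^\infty$, and hence in $H^1$. This is all that the Lusternik–Schnirelmann argument in [6] needs from the modified Gagliardo–Nirenberg inequalities, so Lemma 1 replaces them in that argument too. Section 3 removes the critical point theory as well, and it covers the mass $\mu=\mu_{\mathcal G}$, at which multiplicity was left open in [6, Remark 5.1].

## References

[1] R. Adami, E. Serra, P. Tilli, *Negative energy ground states for the $L^2$-critical NLSE on metric graphs*, Comm. Math. Phys. 352 (2017), 387–406.

[2] C. Cacciapuoti, S. Dovetta, E. Serra, *Variational and stability properties of constant solutions to the NLS equation on compact metric graphs*, arXiv:1809.00053.

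[3] P. Carrillo, D. Galant, L. Jeanjean, C. Troestler, *Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities*, arXiv:2403.10959. (Section 3 contains a Pohožaev identity on graphs based on the edgewise conserved quantity used in Lemma 2.)

[4] F. H. Clarke, I. Ekeland, *Hamiltonian trajectories having prescribed minimal period*, Comm. Pure Appl. Math. 33 (1980), 103–116.

[5] C. De Coster, S. Dovetta, D. Galant, E. Serra, *An action approach to nodal and least energy normalized solutions for nonlinear Schrödinger equations*, arXiv:2411.10317.

[6] S. Dovetta, *Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs*, J. Differential Equations 264 (2018), 4806–4821; arXiv:1710.09333.

[7] S. Dovetta, L. Guo, *Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schrödinger equations on compact metric graphs*, arXiv:2608.23710.

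[8] S. Dovetta, E. Serra, P. Tilli, *Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs*, arXiv:2004.07292.

[9] D. Galant, T. Weth, *Normalized solutions of Nehari-Pankov type to mass-supercritical indefinite variational problems*, arXiv:2601.10941.

[10] N. Soave, L. Villata, *Ground states for the NLS equation with combined nonlinearity on periodic metric graphs*, arXiv:2602.01336.

[11] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941), 64–74.
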